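# Planar graphs with Δ ≥ 10 are Δ-edge-choosable, and a linear threshold for sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every simple planar graph of maximum degree $\Delta\ge10$ has list chromatic index $\Delta$. This settles the List Edge Colouring Conjecture for planar graphs of maximum degree 10 and 11. It has been known for $\Delta\ge12$ since 1997. We also prove that the list chromatic index equals $\Delta$ for $k$-degenerate multigraphs with $\Delta\ge3k$, and for multigraphs of maximum average degree at most $2k$ with $\Delta\ge4k$. The previous thresholds were quadratic in $k$, even for graphs of treewidth $k$.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges unless called simple. A graph is *$D$-edge-choosable* if its edges can be properly coloured from any lists of size $D$. The least such $D$ is the list chromatic index $\mathrm{ch}'(G)$. We write $\Delta$ for the maximum degree and $\mathrm{mad}(G)$ for the largest average degree of a subgraph. Clearly $\mathrm{ch}'(G)\ge\chi'(G)\ge\Delta$.

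The List Edge Colouring Conjecture asserts that $\mathrm{ch}'(G)=\chi'(G)$. Galvin [7] proved it for bipartite graphs. It is open in general; see [11] for recent progress on complete graphs.

### Previous results

**Planar graphs.** Simple planar graphs with $\Delta\ge7$ have $\chi'=\Delta$ (Vizing for $\Delta\ge 8$, and [14, 17] for $\Delta=7$), so they should be $\Delta$-edge-choosable. Borodin, Kostochka and Woodall [4] proved this for $\Delta\ge12$. To our knowledge, that bound has been lowered only under extra hypotheses, such as the absence of adjacent triangles [6]. The weaker bound $\mathrm{ch}'\le\Delta+1$ is known for $\Delta\ge8$, by work of Borodin and of Bonamy [3].

**Sparse graphs.** It is known that $\mathrm{ch}'(G)=\Delta$ when $\Delta\ge3$ and $\mathrm{mad}(G)\le\sqrt{2\Delta}$ [4, 16]. Bruhn, Lang and Stein [5] proved $\mathrm{ch}'=\Delta$ for simple graphs of treewidth $k$ with $\Delta\ge(k+3)^2/2$. They pointed out that a bound linear in $k$ should suffice, and left this open.

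### New results

Throughout, $k$ is a positive integer.

**Theorem 1.** Every simple planar graph satisfies $\mathrm{ch}'(G)\le\max\{\Delta,10\}$.

**Theorem 2.** Every $k$-degenerate graph satisfies $\mathrm{ch}'(G)\le\max\{\Delta,3k\}$. In particular, this holds for simple graphs of treewidth at most $k$.

**Theorem 3.**

- (a) If $\mathrm{mad}(G)\le2k$, then $\mathrm{ch}'(G)\le\max\{\Delta,4k\}$.
- (b) If $\mathrm{mad}(G)\le4$, then $\mathrm{ch}'(G)\le\max\{\Delta,6\}$.

Theorem 2 gives the linear bound suggested in [5], and odd complete graphs show that linear order is best possible.

Theorem 3(a) gives $\mathrm{ch}'=\Delta$ whenever $\Delta\ge2\,\mathrm{mad}(G)+3$. Its constant $4k$ cannot be replaced by $3k-1$. To see this, take a triangle with all multiplicities $k$ and add $k-1$ pendant edges at one vertex. This graph has $\mathrm{mad}=2k$, $\Delta=3k-1$ and $\chi'\ge3k$. The case $k=2$ shows that Theorem 3(b) is sharp.

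### Method

Our method loosely resembles the argument of Harrelson, McDonald and Puleo [10] for extending edge precolourings, which builds on [4]. They split vertices to turn edges into pendant edges, list-colour bipartite subgraphs joining small-degree to large-degree vertices, and finish with a global count.

We split *every* vertex. If $G$ is oriented with small out-degrees, each vertex has an out-half of small degree and an in-half of large degree. The whole graph thus becomes one unbalanced bipartite graph. The difficulty is that the two halves of a vertex must not share a colour. We handle this by replacing Galvin's theorem with a polynomial argument, in which a global count shows that the two halves do not interact.

The polynomial method is due to Alon and Tarsi [1, 2]. Lemma 4 is a form of the "blocking out" technique of Janssen [12] and Häggkvist and Janssen [8]. The sweep in Section 5 is modelled on Thomassen's proof that planar graphs are 5-choosable [15].

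## 2. Tools

A *labelling* of a graph assigns a nonnegative integer $\lambda(v,e)$ to each incident pair $(v,e)$, so that the labels at each vertex are distinct. The *sum* of an edge $e=uv$ is $s(e)=\lambda(u,e)+\lambda(v,e)$.

A *rival* of $\lambda$ is a labelling with the same set of labels at each vertex and the same sum on each edge. A rival arises by permuting the labels at each vertex. It is *even* if the product of the signs of these permutations is $1$.

**Lemma 4.** Suppose a graph has a labelling in which all sums are less than $D$ and all rivals are even. Then it is $D$-edge-choosable.

*Proof.* Take a variable $x_e$ for each edge, and put
$$\Phi=\prod_v\det\big(x_e^{\lambda(v,f)}\big)_{e,f\ni v}.$$
This polynomial is homogeneous of degree $\sum_e s(e)$. The coefficient of $\prod_e x_e^{s(e)}$ is the signed number of rivals. It is positive, since $\lambda$ is its own rival.

The Combinatorial Nullstellensatz [1] says that if a polynomial of degree $\sum s(e)$ contains the monomial $\prod x_e^{s(e)}$, and $|L(e)|>s(e)$ for all $e$, then the polynomial is nonzero at some point of $\prod L(e)$. Regard colours as real numbers and take such a point. No determinant has two equal rows there, so the point is a proper colouring. ∎

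For a finite integer sequence $a=(a_0,a_1,\dots)$ and an index $i$, put
$$F_a(i)=\sum_{0\le t<i}(a_t+a_{t+1}).$$

**Lemma 5.** Let $a$ be strictly increasing, and let $b$ have all consecutive differences in $\{0,1\}$. Suppose $a_r=b_p=j$, and that $a_{r+\delta}$ and $b_{p+\delta}$ are defined. Then
$$F_a(r+\delta)-F_a(r)\ \ge\ F_b(p+\delta)-F_b(p).$$
Equality implies $a_{r+i}=b_{p+i}=j+i$ for all $i$ between $0$ and $\delta$ inclusive.

*Proof.* For $i\ge0$ we have $a_{r+i}\ge j+i\ge b_{p+i}$. For $i\le0$ both inequalities are reversed. Compare the two sides term by term, noting that the terms carry a minus sign when $\delta<0$. ∎

**Lemma 6.** Let $\pi$ be a permutation of a finite set of integers with $\pi(i)\ge i-1$ for all $i$. Then its sign is $(-1)^N$, where $N=|\{i:\pi(i)=i-1\}|$.

*Proof.* Follow a cycle of $\pi$ from its largest element $m$. After $m,m-1,\dots,m-i$, the next element is either $m-i-1$ or an element already visited, which must be $m$. So a cycle of length $\ell$ contributes $\ell-1$ to $N$. ∎

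**Lemma 7.** Suppose a digraph has out-degrees at most $k$, and the in-edges at each vertex are partitioned into groups of size at most $k$. Then the edges can be given $k$ *types* so that edges with the same tail, and edges in the same group, have distinct types. In particular, a group of size $k$ contains every type.

*Proof.* Let each edge join its tail to its group. This gives a bipartite graph of maximum degree at most $k$, which is $k$-edge-colourable by König's theorem. ∎

We also use Hall's theorem and two other standard results.

- **Hakimi [9].** A graph has an orientation with out-degrees at most $k$ if and only if its maximum average degree is at most $2k$.
- **Mendelsohn–Dulmage [13].** If a bipartite graph has a matching covering a set $A$ in one side and a matching covering a set $B$ in the other, then it has a matching covering $A\cup B$.

"Acyclic" always means having no directed cycle.

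## 3. A colouring criterion

Let $G$ be an oriented graph with $\Delta\le D$. Its *completion* $\widehat G$ is obtained by attaching pendant edges, directed from new leaves into $G$, until every vertex of $G$ has degree exactly $D$. We call the vertices of $G$ *old*.

**Proposition 8.** Let $k\ge2$, and let $Z\subseteq E(G)$ be such that $G-Z$ is acyclic. Suppose each edge $e$ of $\widehat G$ has a type $c(e)\in\{0,\dots,k-1\}$, and:

1. Edges with the same tail have distinct types.
2. Edges of $Z$ have type $0$ or $k-1$, and edges of $Z$ with the same head have distinct types.
3. Every old vertex has at least two in-edges of each type, with one exception. When $k=3$, a vertex may have exactly one in-edge of type $1$, provided it has at least three of type $0$ and at least two of type $2$. Such a vertex is *exceptional*.

Then $G$ is $D$-edge-choosable.

*Proof.* We construct a labelling of $\widehat G$ to which Lemma 4 applies.

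**Step 1: top and bottom edges.** By condition 1, the directed cycles made of type-0 edges are vertex-disjoint. At each old vertex select one in-edge of type 0. Take the one in $Z$ if there is one, and otherwise take one lying on no such cycle. Call the selected edges *top* edges.

Every directed cycle of type 0 has an edge outside $Z$, and that edge is not selected. So the top edges form vertex-disjoint directed paths, which start at new leaves and cover the old vertices.

Select *bottom* edges of type $k-1$ in the same way. Every edge of $Z$ is top or bottom, so the remaining edges form an acyclic digraph.

**Step 2: ordering the in-edges.** At each old vertex, order the in-edges by nondecreasing type, with the top edge first and the bottom edge last. If $k\ne3$, any such order will do.

If $k=3$, fix the order within types 1 and 2, and choose the last edge of type 0 as follows. Let $A_v$ be the set of tails of the type-0 in-edges of $v$ other than its top in-edge. Let $I_v$ consist of the first type-1 in-edge of $v$ and, if $v$ is exceptional, also its first type-2 in-edge. The sets $A_v$ are pairwise disjoint, and $|A_v|\ge|I_v|$.

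We will choose $t(v)\in A_v$ and place the type-0 edge from $t(v)$ last in its type. These choices define a digraph $\Gamma$ on the old vertices, with loops allowed: each edge of $I_{v'}$ with tail $t(v)$ gives an arc $v\to v'$.

*Claim.* The choices can be made so that every directed cycle of $\Gamma$ uses only arcs given by type-1 edges.

We make the choices in rounds. Let $X$ be the set of old vertices not yet treated, and let $B$ be the set of tails of the edges in $\bigcup_{v\in X}I_v$.

If some $v\in X$ has $A_v\not\subseteq B$, choose $t(v)\in A_v\setminus B$. Then $v$ has no arc into $X$.

Otherwise
$$\sum_{v\in X}|A_v|\le|B|\le\sum_{v\in X}|I_v|\le\sum_{v\in X}|A_v|.$$
So $B=\bigcup_{v\in X}A_v$, and the edges of $\bigcup_{v\in X}I_v$ have distinct tails. For $v\in X$, the tail of its first type-1 in-edge lies in $A_{g(v)}$ for a unique $g(v)\in X$. Take a cycle of the map $g$, and for each $v$ on it let $t(g(v))$ be that tail. Each vertex treated in this round then has exactly one arc into $X$. These arcs form a cycle and are given by type-1 edges.

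Given a directed cycle of $\Gamma$, consider the first round in which one of its vertices is treated. The whole cycle lies in $X$ at that time, so it must be the cycle produced in that round. This proves the claim.

**Step 3: the labelling.** Let $k_v$ be the out-degree of $v$ in $\widehat G$. An old vertex has $n_v=D-k_v$ in-edges. Give them *positions* $0,\dots,n_v-1$ in the order just chosen. Give the out-edges of each vertex $u$ *ranks* $0,\dots,k_u-1$ in order of increasing type.

An edge $e=u\to v$ of rank $r$ and position $p$ gets label $r$ at $u$ and label $D-1-p$ at $v$. Thus every old vertex has the labels $0,\dots,D-1$.

Let $e$ have type $j$. Then $r\le j$, and $p\ge j+1$ unless $e$ is top. Hence
$$s(e)\le D-1,\quad\text{with equality exactly for top edges.}\tag{1}$$
Put $r^*=k_u-1-r$ and $p^*=n_v-1-p$, so that $s(e)=k_u+k_v-1+p^*-r^*$. We have $r^*\le k-1-j$, and $p^*\ge k-j$ unless $e$ is bottom. Hence
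$$s(e)\ge k_u+k_v-1,\quad\text{with equality exactly for bottom edges.}\tag{2}$$

Let $\lambda'$ be a rival of this labelling. It remains to show that $\lambda'$ is even.

**Step 4: the rival respects the orientation.** Call a label at $v$ *high* if it is at least $k_v$, and *low* otherwise. By (2), every edge has a high label in $\lambda'$. The total number of high labels is the sum of the in-degrees, which is the number of edges. So every edge has exactly one high label.

By (1), the label $D-1$ of an old vertex lies on a top edge. Consider a top path $v_0v_1\cdots v_m$. The vertex $v_m$ has its label $D-1$ on $v_{m-1}v_m$. That edge has only one high label, so $v_{m-1}$ has its label $D-1$ on $v_{m-2}v_{m-1}$, and so on. Thus the top edges keep their labels.

The label $k_v$ of an old vertex $v$ lies on an edge $uv$ whose other label is low. That edge has sum at most $k_u+k_v-1$, so it is bottom by (2). The same argument along paths shows that the bottom edges keep their labels.

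Now direct every edge towards its high label in $\lambda'$. The in-degrees are unchanged, so the reversed edges form a union of directed cycles. None of them is top or bottom, so there are none by Step 1.

Therefore $\lambda'$ only permutes the ranks at each tail and the positions at each head. Since sums are preserved, the rank and the position of an edge $e$ change by the same amount $\delta(e)$.

**Step 5: $\delta(e)\ge-1$ for every edge.** Apply Lemma 5 to each edge $e=u\to v$. Take for $a$ the sequence of types of the out-edges of $u$, and for $b$ the sequence of types of the in-edges of $v$. Summed over all edges, both sides of the inequality are zero, because ranks and positions are only permuted. So equality holds for every edge. This gives three facts.

- Put $c'(e)=c(e)+\delta(e)$. At each vertex, $c'$ and $c$ take the same multiset of values on the in-edges, and likewise on the out-edges.
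- If $\delta(e)>0$, then $e$ is last of its type at its head. If $\delta(e)<0$, it is first of its type.
- If $|\delta(e)|\ge2$, then some type occurs only once at the head, which is therefore exceptional.

So we need only exclude $\delta(e)=-2$ when $k=3$. Call an edge *entering* if $c\ne0$ and $c'=0$ on it. Let $W$ be the set of old vertices whose last type-0 in-edge has $\delta\ne0$.

By the three facts, each $v\in W$ is the head of exactly one entering edge, and this edge lies in $I_v$. Each $t(v)$ with $v\in W$ is the tail of exactly one entering edge. Entering edges have no other heads or tails. So they give a disjoint union of directed cycles in $\Gamma$, and by the Claim they all have type 1. An edge with $\delta=-2$ would be an entering edge of type 2, so there is none.

**Step 6: parity.** Apply Lemma 6 to all the permutations of ranks and of positions. Each edge with $\delta=-1$ is counted once at its tail and once at its head. So $\lambda'$ is even, and (1) and Lemma 4 finish the proof. ∎

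## 4. Proofs of Theorems 2 and 3(b)

*Proof of Theorem 2.* Forests can be coloured greedily from lists of size $\Delta$, so assume $k\ge2$. Let $D=\max\{\Delta,3k\}$, and take an acyclic orientation with out-degrees at most $k$. Every old vertex of $\widehat G$ has at least $2k$ in-edges. Apply Lemma 7 with at least two groups of size $k$ at each old vertex. Then apply Proposition 8 with $Z=\emptyset$. ∎

*Proof of Theorem 3(b).* Let $D=\max\{\Delta,6\}$, and orient $G$ with out-degrees at most 2. Every nonempty induced subdigraph has a vertex of in-degree at most 2. So the vertices can be ordered such that each has at most two in-edges from later vertices. Let $Z$ consist of these edges. Then $G-Z$ is acyclic.

Every old vertex of $\widehat G$ has at least four in-edges. Pair them up, leaving at most one single, so that two $Z$-edges with the same head are paired together. Apply Lemma 7 and Proposition 8 with $k=2$. ∎

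## 5. Planar graphs

For an oriented graph with edge weights $w$, the *excess* of a vertex is the sum of $w(e)-1$ over its in-edges.

**Lemma 9.** Every simple planar graph $G$ has an orientation, a set $Z\subseteq E(G)$ and nonnegative edge weights $w$ such that:

- (a) all out-degrees are at most 3, $G-Z$ is acyclic, and each vertex is the head of at most two edges of $Z$;
- (b) $w=0$ on $Z$, and the out-edges of each vertex of out-degree 3 have total weight 3;
- (c) every vertex has excess at most 2.

*Proof.* We prove this for each block, with an extra property: a prescribed root $x_0$ has no out-edge, no in-edge in $Z$, and excess at most 0. This suffices. Indeed, fix a vertex in each component and root each block at its vertex nearest to the fixed one. Every vertex is then a non-root in at most one block, so the solutions combine.

A bridge is directed towards its root and given weight 1. From now on, assume $G$ is 2-connected.

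**Pieces.** A *near-triangulation* is a simple plane graph whose outer face is bounded by a cycle and whose other faces are triangles. Any simple plane graph whose outer face is bounded by a cycle extends to a near-triangulation by adding inner edges.

A *piece* is a near-triangulation with a distinguished outer edge $xy$, its *base*. Its vertices are vertices of $G$. Each of its edges is either *real* (an edge of $G$) or *virtual*. Virtual edges are discarded at the end, and may be parallel to edges outside their piece.

The outer vertices other than $x$ and $y$ form the *rim*. We read the outer path from $x$ through the rim to $y$ as running from left to right.

A chord $ab$ of the outer cycle, with $a$ to the left of $b$, splits a piece into a *near* piece with base $xy$ and a *far* piece with base $ab$. Each rim vertex is on the rim of exactly one of the two. Each non-base edge is a non-base edge of exactly one of the two.

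Let $v$ be the leftmost rim vertex of a chordless piece. The piece is *ready* if either $v$ is its only rim vertex, or the inner face on $xv$ is a triangle $xvu$ with $xu$ real.

*Every piece can be replaced by ready pieces*, as follows. Split it along its chords. Consider a resulting piece with at least two rim vertices, and erase its virtual inner edges.

- If $x$ now has degree 2 in the piece, add the virtual chord $vy$.
- Otherwise let $xu$ be the inner edge next to $xv$ at $x$. Draw an edge $vu$ closely along the path $vxu$, so that $xvu$ bounds a face. If the piece already has an edge $vu$, move that edge to this position. If not, the new edge is virtual.

Extend the result to a near-triangulation using virtual edges. If it is chordless, it is ready. Otherwise split it and repeat on the resulting pieces, which have fewer vertices.

**The sweep.** Embed $G$ with an edge $x_0y_0$ on its outer cycle. Direct this edge towards $x_0$, and declare $x_0$ and then $y_0$ *processed*. Extend $G$ by virtual edges to a piece with base $x_0y_0$, and replace it by ready pieces.

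We maintain a collection of chordless pieces, each of which either has one *marked* rim vertex or is ready. Whenever a piece is split, everything arising from the near piece is dealt with before the far piece. So when we deal with a piece, its base vertices are already processed, and its other vertices are not.

To deal with a piece $Q$ with base $xy$, let $v$ be its marked vertex if it has one, and its leftmost rim vertex otherwise. Let $v^-$ and $v^+$ be the left and right neighbours of $v$ on the outer cycle. Let $u_1,\dots,u_m$ be its other neighbours, from left to right. These are inner vertices, and we call them the *children* of $v$. We process $v$ by directing its edges in $Q$:

- $v\to v^-$ is the *left edge* of $v$;
- $v\to v^+$ is the *right edge* of $v$;
- $u_i\to v$ is the *up edge* of $u_i$.

Call $v$ *active* if $v^+\ne y$.

If $m=0$, then $Q$ is a single triangle and is finished. Otherwise $Q-v$ is a piece with base $xy$, in which $u_1,\dots,u_m$ replace $v$ on the rim. Split it along all its chords. If $v$ is active and $v^+$ is not leftmost on the rim that now contains it, mark $v^+$ and call $v$ its *predecessor*. Then replace all the new unmarked pieces by ready pieces.

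Eventually every vertex is processed and every real edge is directed. Each vertex is a child at most once and is marked at most once. We record two facts.

**(L)** Once a vertex is leftmost on a rim, it stays leftmost until it is processed, and it stays joined to the same left base vertex by the same edge. This holds because splitting and re-triangulating preserve outer edges.

**(M)** If $z$ is marked with predecessor $v$, then $z^-$ is a child of $v$. Indeed, $z^-z$ is either the edge $u_mz$ or a chord of $Q-v$. Since $Q$ was chordless, every such chord has a child of $v$ as an end, and $z$ is not a child of $v$.

**Reversing triangles.** Let $z$ be marked with predecessor $v$, and put $u=z^-$. By (M), there is a directed triangle $v\to z\to u\to v$. It consists of the right edge of $v$, the left edge of $z$ and the up edge of $u$. Any one of these edges determines $v$, so all such triangles are edge-disjoint.

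Reverse all these triangles, and rename their edges. The right edge of $v$ is now $v\to u$, the left edge of $z$ is $z\to v$, and the up edge of $u$ is $u\to z$.

Each vertex other than $x_0,y_0$ has one left edge, one right edge, at most one up edge, and no other out-edges. Every left edge and every up edge now points to a vertex processed earlier. So does the right edge of every inactive vertex. Let $Z$ be the set of right edges of active vertices. Then the edges outside $Z$ form an acyclic digraph, and no edge of $Z$ enters $x_0$.

A vertex $t$ receives at most one $Z$-edge from a reversed triangle, since such an edge comes from the vertex whose child is $t$. If $t$ receives an unreversed $Z$-edge, then it becomes leftmost on its rim at that step. By (L), it receives no later unreversed $Z$-edge. This proves (a).

**Weights.** Start with weight 0 on $Z$ and weight 1 elsewhere. Then do the following for each active vertex $v$.

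1. Add 1 to the left edge of $v$.
2. If $v$ was unmarked, move one unit of weight from the left edge of its first child $u_1$ to the up edge of $u_1$.

In rule 2, the piece of $v$ was ready and had at least two rim vertices. So $u_1$ exists and the edge $xu_1$ is real. By (L), $u_1$ is never marked, and its left edge is $u_1\to x$.

All weights remain nonnegative. Every vertex with three out-edges has total out-weight 3.

Now discard the virtual edges. Property (a) persists. A vertex that still has three out-edges has lost none, so (b) holds.

The excess of a vertex $t$ is at most the net weight that the two rules add to its real in-edges. There are three kinds of addition.

- Rule 1 for an unmarked $v$ adds 1 to an edge $v\to x$. This is offset by rule 2, which subtracts 1 from the *real* edge $u_1\to x$.
- Rule 1 for a marked vertex adds 1 to an edge into its predecessor. The vertex $t$ is the predecessor of at most one vertex.
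- Rule 2 for $v$ adds 1 to an edge whose head is $v$ or the marked vertex with predecessor $v$. If this head is $t$, then $v$ is determined: it is $t$ if $t$ is unmarked, and the predecessor of $t$ otherwise.

So every excess is at most 2. Only the first kind can affect $x_0$, whose excess is therefore at most 0. ∎

*Proof of Theorem 1.* Let $D=\max\{\Delta,10\}$. Take the orientation, the set $Z$ and the weights from Lemma 9, and form $\widehat G$. Each old vertex $v$ has $n_v\ge7$ in-edges in $\widehat G$.

Build a bipartite graph. One side consists of the vertices of $\widehat G$. The other consists of $n_v-4$ copies of each old vertex $v$. Join $u$ to all copies of $v$ whenever $u\to v$ is an edge of $\widehat G-Z$.

Let $T$ be a set of vertices of out-degree 3, and let $X$ be the set of their out-neighbours in $G-Z$. By (b) and (c),
$$3|T|\le\sum_{v\in X}(n_v+2)\le3\sum_{v\in X}(n_v-4),\tag{3}$$
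where the second inequality uses $n_v\ge7$. By Hall's theorem, some matching covers all vertices of out-degree 3.

Every old vertex has at least five in-edges outside $Z$, and all out-degrees are at most 3. By Hall's theorem again, some matching covers one designated copy of each old vertex.

By the Mendelsohn–Dulmage theorem, a single matching does both. Give type 1 to the corresponding edges of $\widehat G-Z$. They have distinct tails, and each old vertex $v$ receives $m_v$ of them, where $1\le m_v\le n_v-4$.

The remaining edges form a digraph with out-degrees at most 2. Pair up its in-edges at each vertex, leaving at most one single, so that two $Z$-edges with the same head are paired together. Use Lemma 7 to give them types 0 and 2.

Each old vertex gets at least $\lfloor(n_v-m_v)/2\rfloor$ in-edges of each of these two types. This number is at least 2, and it is at least 3 when $m_v=1$. So Proposition 8 applies with $k=3$. ∎

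## 6. Proof of Theorem 3(a)

Let $D=\max\{\Delta,4k\}$. By increasing $k$, we may assume $D=4k+\rho$ with $0\le\rho\le3$. Theorem 3(b) covers $D=6$, so assume $k\ge2$ when $\rho=2$.

### 6.1 A decomposition

An *$m$-part* is a digraph with out-degrees at most 1 and in-degrees at most $m$. Its directed cycles are vertex-disjoint.

**Lemma 10.** If $m\ge1$, $\mathrm{mad}(H)\le2q$ and $\Delta(H)\le(m+1)q$, then $H$ can be oriented and decomposed into $q$ $m$-parts.

*Proof.* Among the orientations with out-degrees at most $q$, choose one minimising $\sum_v\max\{0,d^-(v)-mq\}$.

Suppose $d^-(v)>mq$. Then $d^+(v)<q$. Let $S$ be the set of vertices from which $v$ can be reached. All in-edges of vertices of $S$ have their tails in $S$, so the average in-degree on $S$ is at most $q$. Hence some $u\in S$ has $d^-(u)<q$. Reversing a directed path from $u$ to $v$ improves the orientation, a contradiction.

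So all in-degrees are at most $mq$. Apply Lemma 7 with at most $m$ groups at each vertex. ∎

**Lemma 11.** If $\rho\ge1$, then $G$ has a subgraph $J$ with $\mathrm{mad}(J)\le2$, $\Delta(J)\le\rho$ and $\Delta(G-E(J))\le4k$.

*Proof.* Orient $G$ with out-degrees at most $k$. Call a vertex *big* if its degree exceeds $4k$. A big vertex has more than $3k$ in-edges. Using one type from Lemma 7, select three in-edges at each big vertex so that all selected edges have distinct tails.

Each component of the selected digraph is a tree directed towards a root, or a directed cycle with such trees attached. Put the cycles into $J$ if $\rho=3$, and leave them out otherwise. Then work outwards from the roots and cycles. At each big vertex, add selected non-cycle in-edges until its degree in $J$ is exactly $\rho$. Every other vertex has degree at most 1 in $J$. ∎

Let $J$ be empty if $\rho=0$. By Lemma 10, decompose $G-E(J)$ into $k$ 3-parts. Then treat $J$ as follows.

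- If $\rho=1$, then $J$ is a matching, which we call $M$.
- If $\rho=2$, merge $J$ with one 3-part, and use Lemma 10 to split the union into two 2-parts. Place these first and last.
- If $\rho=3$, use Lemma 10 to orient $J$ as a 2-part, and place it first.

Put $\mu=1$ if $\rho=1$. Otherwise put $\mu=0$ and $M=\emptyset$. We have decomposed $G$ into $M$ and parts $P_0,\dots,P_{K-1}$, where $P_j$ is an $m_j$-part, $m_j\in\{2,3\}$, and
$$D=K+\mu+\sum_jm_j.$$
The value $m_j=2$ occurs only at the ends of the sequence, never for two consecutive indices, and never when $\mu=1$.

Attach pendant in-edges from new leaves so that every old vertex has exactly $m_j$ in-edges in $P_j$.

### 6.2 Ordering the in-edges

At each old vertex we will call one in-edge of $P_j$ *first* and another *last*. If $m_j=3$, the third is *central*. For $0\le j\le K$, let $C_j$ consist of the last edges of $P_{j-1}$ and the first edges of $P_j$, ignoring parts that do not exist.

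**Lemma 12.** The choices can be made so that every $C_j$ is acyclic and the central edges of each part are acyclic. If $\mu=1$, we can also ensure that some real function $h$ on the vertices is equal at the two ends of each edge of $M$ and strictly increases along each edge of $C_K$.

*Proof.* Choose $C_0,C_1,\dots,C_K$ in turn. If $m_0=2$, skip stage 0, and call first the edges of $P_0$ left over after stage 1. If $m_{K-1}=2$, skip stage $K$, and call last the leftover edges of $P_{K-1}$.

At stage $j$, let $R$ be the set of edges of $P_{j-1}$ not yet chosen. We ignore $R$ when $j=0$, and we ignore $P_j$ when $j=K$. Every old vertex has two in-edges in $R$. Inductively, $R$ is acyclic, except possibly when $j=1$ and $m_0=2$. In that case $m_1=3$.

Let $S$ be a nonempty set of old vertices. Say that $R$ *blocks* $v\in S$ if all in-edges of $v$ in $R$ have their tails in $S$. Define blocking by $P_j$ in the same way.

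Edges of a part have distinct tails. So $P_j$ blocks at most $|S|/m_j$ vertices, and $R$ blocks at most $|S|/2$. The latter bound is strict if $R$ is acyclic, since then some vertex of $S$ has no $R$-edge into $S$. In every case, some vertex of $S$ is unblocked.

Order the vertices by listing the new leaves and then repeatedly taking an unblocked vertex of the remaining set. Every old vertex has an in-edge from an earlier vertex in each of $R$ and $P_j$. Put one such edge from each into $C_j$, preferring an edge that lies on a directed cycle of its part. Then $C_j$ is acyclic.

Every directed cycle of $R$ or of $P_j$ has an edge going forwards in the order, and that edge is chosen. So the unchosen edges of $R$ are acyclic, as are those of $P_j$. This maintains the induction. It also deals with the central edges and the skipped stages.

Finally, suppose $\mu=1$ and $j=K$. Partition the old vertices into *cells*: the pairs matched by $M$, and singletons. If $S$ is a nonempty union of cells, then it contains at least $|S|/2$ cells and fewer than $|S|/2$ blocked vertices. So some cell has no blocked vertex, and we can build the order one cell at a time. Choose each edge of $C_K$ with its tail a new leaf or in an earlier cell. Let $h$ be 0 on the new leaves and $i$ on the $i$th cell. ∎

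### 6.3 The labelling

Let $a=(0,1,\dots,K-1+\mu)$. Let $b$ be the nondecreasing sequence containing each $j\in\{0,\dots,K-1\}$ exactly $m_j$ times, followed by a single $K$ if $\mu=1$.

At each old vertex, list the in-edges by part, and within a part in the order first, central, last. Number these positions from 0. An edge of $P_j$ in position $p$ gets label $j$ at its tail and label $D-1-p$ at its head. An edge of $M$ gets label $K$ at both ends.

Call this labelling $\lambda$. Every edge has labels $r$ and $D-1-p$ with $r=a_r=b_p$. For an edge of $M$, the index $p$ is the last index of $b$. The sum of the edge is $D-1-(p-b_p)$, which lies between $2K-1+\mu$ and $D-1$.

Group the edges into *classes* of equal sum. The classes are $C_0,\dots,C_{K-1}$, the set $C_K\cup M$, and the sets of central edges of the individual parts.

Let $\lambda'$ be a rival. Call a label *low* if it is less than $K$, and *high* if it is at least $K+\mu$. When $\mu=1$, call the label $K$ *neutral*. Give low, neutral and high labels the values $0$, $\frac12$ and $1$.

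Every edge has total value 1 in $\lambda$. It has total value at least 1 in $\lambda'$, because its sum is at least $2K-1+\mu$. The grand totals agree. So in $\lambda'$ each edge has either one low and one high label, or two neutral labels.

Write the labels of an edge in $\lambda'$ as $r'$ and $D-1-p'$, where $r'$ is low or neutral. Then $r'-r=p'-p$; call this number $\delta$. Over all edges, the values $r'$ form the same multiset as the values $r$, and likewise for $p'$ and $p$.

Summing the inequality of Lemma 5 over all edges therefore forces equality for every edge. Hence $r'=b_{p'}$. Also $|\delta|\le1$, since each of $0,\dots,K-1$ is repeated in $b$.

It follows that a non-low label $D-1-p$ lies on an edge of sum $D-1-(p-b_p)$ in both labellings. So every vertex keeps each of its non-low labels in the same class.

Consider any class, other than $C_K\cup M$ in the case $\mu=1$. Direct its edges towards their high labels in $\lambda'$. The in-degrees within the class are unchanged, and the class is acyclic by Lemma 12. So no edge is reversed.

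Now let $\mu=1$, and consider $C_K\cup M$. In both labellings, the only low label on this class is $K-1$. Thus each vertex has the same set of labels on the class in $\lambda'$ as in $\lambda$. So
$$\sum_{e\in C_K\cup M}\ \sum_{v\in e}h(v)\,\lambda'(v,e)$$
equals the corresponding sum for $\lambda$. An edge of $M$ contributes the same amount to both sums. An edge of $C_K$ contributes strictly less in $\lambda'$ unless it keeps $K-1$ at its tail and $K+1$ at its head. Hence the edges of $C_K$ keep their labels, and then so do those of $M$.

We have shown that $\lambda'$ fixes the labels on $M$, permutes the low labels among the out-edges of each vertex, and permutes the positions among the in-edges of each vertex. Each edge outside $M$ has the same displacement $\delta\ge-1$ at both ends. By Lemma 6, $\lambda'$ is even. Lemma 4 completes the proof. ∎

## 7. Concluding remarks

The polynomial $\Phi$ in Lemma 4 is divisible by the graph polynomial of the line graph of $G$. So that graph polynomial also has a monomial with all exponents less than $D$. Theorems 1–3 therefore hold for the Alon–Tarsi number of the line graph.

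We do not settle the planar cases with $\Delta\le9$; inequality (3) needs $D\ge10$. We also do not determine the best constant in Theorem 3(a), which lies between $3k$ and $4k$.
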